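# Global stability for Nicholson systems with arbitrary migration: a delay criterion of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a Nicholson system with $n$ patches and multiple discrete delays, we establish a delay-dependent criterion for the global asymptotic stability of the positive equilibrium, valid for arbitrarily fast migration. Apart from the equilibrium itself, the network enters only through the length of its longest cycle, and not at all when migration is reversible. The criterion has the known delay-independent one as a limiting case, and it is optimal up to an absolute factor in all its parameters. For identical patches with reversible migration, it gives global stability up to one fifth of the first Hopf delay, for every birth rate and every network. The same holds for the diffusive Nicholson equation with Neumann conditions on any smooth bounded domain. We also show that on a one-way ring of identical patches local stability does not imply global stability.

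## 1. Introduction

Maturation delays make populations oscillate, and migration carries these oscillations from one habitat to another. A basic question for any patchy model is how long the delays can be before the population fails to settle at equilibrium, and how the answer depends on migration. We address it for the Nicholson system

$$x_i'(t)=-d_ix_i(t)+\sum_{j=1}^n a_{ij}x_j(t)+\sum_{k=1}^m\beta_{ik}\,h\big(x_i(t-\tau_{ik})\big),\qquad i=1,\dots,n,\tag{1.1}$$

where $h(x)=xe^{-x}$, $d_i>0$, $a_{ij}\ge0$, $a_{ii}=0$, $\beta_{ik}\ge0$, $\beta_i:=\sum_k\beta_{ik}>0$ and $0<\tau_{ik}\le\tau$. Here $a_{ij}$ is the rate of migration from patch $j$ to patch $i$. In applications, $d_i$ is the sum of a mortality rate and the emigration rates:

$$d_i=m_i+\sum_j a_{ji},\qquad m_i>0.\tag{1.2}$$

We only assume that (1.1) has a positive equilibrium $x^*$. Under (1.2), this is so whenever $(\beta_i-d_i)c_i+\sum_ja_{ij}c_j>0$ for all $i$ and some vector $c>0$ [8, Theorem 4.3].

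For $n=m=1$, (1.1) is the blowflies equation $x'(t)=-\delta x(t)+\beta h(x(t-\tau))$ of Gurney et al. [10]. If $K=\log(\beta/\delta)>2$, the equilibrium $K$ loses its stability at the delay

$$\tau_H=\frac{\arccos\big(-1/(K-1)\big)}{\delta\sqrt{K(K-2)}}.\tag{1.3}$$

Smith [14, p. 116] conjectured that local stability implies global stability for this equation. Liz, Tkachenko and Trofimchuk [13] proved global stability in a region very close to that of local stability, and Balázs and Röst [1] showed that the Hopf bifurcations are supercritical.

Much less is known for systems. Improving on [7], Faria and Röst [8] proved that $x^*$ is globally asymptotically stable for all delays if $\max_i x_i^*\le2$. Beyond this range, delay-dependent criteria were obtained by Caetano and Faria [2], El-Morshedy and Ruiz-Herrera [5], and Fan and Zhang [6], among others. As far as we know, these criteria restrict the products of the delays with the rates $d_i$. By (1.2), the admissible delays then shrink to zero as migration becomes fast. For the diffusive equation, global attractivity is known for $1<\beta/\delta\le e^2$, see So and Yang [15] and Yi and Zou [16], and Friesecke [9] proved a general convergence theorem for sufficiently small delays.

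Our main result removes this dependence on the speed of migration. Throughout the paper, we fix numbers

$$\kappa>2,\qquad \kappa\ge\max_i x_i^*,\qquad b\ge\max_i\beta_ie^{-x_i^*},$$

and let $\ell$ be the cycle length of the network (Definition 1.1 below). We prove that $x^*$ is globally asymptotically stable if

$$b\,\tau\,R\le\frac13,\qquad\text{where}\quad R=\max\Big\{\sqrt{\kappa(\kappa-2)},\ \frac{\kappa-2}{\sin(\pi/\ell)}\Big\}.\tag{1.4}$$

For all $b,\kappa$ and $\ell$, this statement becomes false if $1/3$ is replaced by any number larger than $\pi$. Thus $1/(bR)$ is the correct order of the admissible delay, uniformly in all parameters.

For identical patches with reversible migration, we obtain global stability for $\tau\le\tau_H/5$, so the network version of Smith's conjecture holds up to a factor 5. We do not know whether 5 can be replaced by 1, and for a single patch [13] is sharper. Without reversibility, we show that the network version of the conjecture is false.

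The main difficulty is that the birth function can be exponentially steeper than its linearization: in the scalar case, its slope is $-\delta(K-1)$ at the equilibrium but reaches $-\delta e^{K-2}$. We overcome this by passing to the variables $\psi_i=\exp\big(\frac{\kappa-2}2(1-x_i/x_i^*)\big)$ and testing the system against the product of $\psi_i$ with an average of its own future values. The nonlinearity is then controlled by quadratic expressions, with constants independent of the amplitude of the solution.

The use of non-causal multipliers goes back to absolute stability theory [17], and weighting the patches so that fluxes split into cycles is familiar from [12]. The angle $\pi/\ell$ is the one found by Kellogg and Stephens [11] for spectra of non-negative matrices. The square-root inequality in Lemma 2.2 is a standard device for Markov chains [3].

We now fix some terminology. Admissible initial conditions are continuous and non-negative on $[-\tau,0]$ and positive at $0$; the corresponding solutions are positive on $[0,\infty)$. We say that $x^*$ is *globally asymptotically stable* (GAS) if it is stable and attracts all these solutions. A solution is *complete* if it is defined on $\mathbb R$ and its components are bounded and bounded away from zero. We write

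$$\nu=\kappa-2,\qquad S=1/\sin(\pi/\ell).$$

**Definition 1.1.** The matrix $A=[a_{ij}]$ is **reversible** if there are $c_i>0$ with $c_ia_{ij}=c_ja_{ji}$ for all $i,j$. In this case, its **cycle length** is $\ell=2$. Otherwise, $\ell$ is the least integer $\ge2$ such that the directed graph of $A$ has no simple cycle of length greater than $\ell$.

Thus $\ell=2$ for symmetric migration, and also for chains and trees with arbitrary rates. We always have $\ell\le\max\{2,n\}$, and $A$ may be reducible.

Section 2 contains the basic inequalities, and the criterion is proved in Section 3. Its optimality, and the relation between local and global stability, are studied in Section 4. Section 5 deals with the diffusive equation.

## 2. Invariant sets and auxiliary inequalities

Set $\Phi_K(\xi)=\xi e^{K(1-\xi)}$ and

$$\xi_i=x_i/x_i^*,\qquad q_{ij}=a_{ij}x_j^*/x_i^*,\qquad b_{ik}=\beta_{ik}e^{-x_i^*},\qquad \varphi_i=\Phi_{x_i^*}.$$

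Since $d_i=\sum_jq_{ij}+\sum_kb_{ik}$, system (1.1) becomes

$$\xi_i'(t)=\sum_jq_{ij}\big(\xi_j(t)-\xi_i(t)\big)+\sum_kb_{ik}\big[\varphi_i(\xi_i(t-\tau_{ik}))-\xi_i(t)\big].\tag{2.1}$$

Note that $\sum_kb_{ik}\le b$, and that $\varphi_i(\xi)$ always lies between $\xi$ and $\Phi_\kappa(\xi)$.

**Lemma 2.1.** *If $x^*$ is the only complete solution of (1.1), then it is GAS.*

*Proof.* Let $L\ge e^\kappa$ and $0<l\le e^{-\kappa L}$. We have $\xi\le\varphi_i(\xi)\le e^\kappa$ for $\xi\le1$, and $e^{-\kappa L}\le\varphi_i(\xi)\le\xi$ for $1\le\xi\le L$. Hence $\varphi_i([l,L])\subset[l,L]$. By the method of steps and comparison for linear cooperative ODEs, the set of segments with $lx^*\le x\le Lx^*$ is positively invariant. Every admissible solution enters a set of this form.

Solutions starting in such a set converge to $x^*$ uniformly. Otherwise there would be solutions $x^j$ in it and times $t_j\to\infty$ with $|x^j(t_j)-x^*|\ge\varepsilon>0$. By the Ascoli–Arzelà theorem, a subsequence of $x^j(t_j+\cdot)$ would converge to a complete solution different from $x^*$. Since the set is a neighborhood of $x^*$, uniform attraction and continuous dependence give stability. ∎

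Next, we consider migration. Let $I$ be the index set of an irreducible diagonal block of $A$, possibly of size one. For $y\in\mathbb R^I$, put

$$(Qy)_i=\sum_{j\in I}q_{ij}(y_j-y_i)-q_i^0y_i,\qquad q_i^0=\sum_{j\notin I}q_{ij}.$$

By the Perron–Frobenius theorem, there are $\mu_i>0$ with $\sum_{j\in I}\mu_iq_{ij}=\sum_{j\in I}\mu_jq_{ji}$ for $i\in I$. In the reversible case, we take $\mu_i=c_i(x_i^*)^2$. Let $\langle y,v\rangle=\sum_{i\in I}\mu_iy_iv_i$, with norm $\|\cdot\|$, and write

$$-\langle Qy,v\rangle=E(y,v)+J(y,v),$$

where $E$ is symmetric and $J$ is antisymmetric. Then

$$E(y):=E(y,y)=\tfrac12\sum_{i,j\in I}\mu_iq_{ij}(y_i-y_j)^2+\sum_{i\in I}\mu_iq_i^0y_i^2\ge0 .$$

Products and functions of vectors are taken componentwise.

**Lemma 2.2.** *(i) $|J(y,v)|\le\cot(\pi/\ell)\sqrt{E(y)E(v)}$ for all $y,v\in\mathbb R^I$.*

*(ii) If $z\in\mathbb R^I$, $\psi=e^{z/2}$ and $w>0$, then $\langle Qz,\psi w-1\rangle\le2\langle Q(\psi-1),w-1\rangle$.*

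*Proof.* (i) If $A$ is reversible, $\mu_iq_{ij}$ is symmetric and $J=0$. In general, the flux $\mu_iq_{ij}$ is balanced at each vertex, so it is a non-negative combination of unit fluxes along simple cycles, of lengths $r\le\ell$. Each cycle contributes to $E+J$ the form $\sum(y_i-y_j)v_i$, summed over its edges $(i,j)$. This form is given by a circulant matrix with eigenvalues $1-e^{2\pi \mathrm ik/r}$, and

$$|\sin(2\pi k/r)|\le\cot(\pi/\ell)\,\big(1-\cos(2\pi k/r)\big).$$

Hence (i) holds for each cycle. The Cauchy–Schwarz inequality gives it for the sum, as the terms with $q_i^0$ only increase $E$.

(ii) From $\log s\le s-1$, we get $\psi_i(z_j-z_i)\le2(\psi_j-\psi_i)$ and $-\psi_iz_i\le-2(\psi_i-1)$. Thus $\psi\,Qz\le2Q(\psi-1)$, and so $\langle Qz,\psi w\rangle\le2\langle Q(\psi-1),w\rangle$. Moreover,

$$-\langle Qz,1\rangle=\sum\mu_iq_i^0z_i\le2\sum\mu_iq^0_i(\psi_i-1)=-2\langle Q(\psi-1),1\rangle .$$

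Adding the two inequalities proves (ii). ∎

The following lemma is the key estimate for the birth terms. Define $V(\psi)=\psi^2-1-2\log\psi\ge0$.

**Lemma 2.3.** *Let $\xi,\xi_*,w>0$, and put $\psi=e^{\nu(1-\xi)/2}$ and $\psi_*=e^{\nu(1-\xi_*)/2}$. For every number $\varphi$ between $\xi_*$ and $\Phi_\kappa(\xi_*)$,*

$$\nu(\xi-\varphi)(\psi w-1)\le V(\psi_*)-V(\psi)+(w-\psi)^2+\frac{e\nu}2\big(\sqrt{\psi w}-\psi_*\big)^2.\tag{2.2}$$

*Proof.* As (2.2) is affine in $\varphi$, we may suppose that $\varphi=\xi_*$ or $\varphi=\Phi_\kappa(\xi_*)$. We claim that there are $\chi\in\mathbb R$ and $\theta\in[0,e/2]$ such that

$$\varphi=\chi+\theta(\psi_*^2-1)\qquad\text{and}\qquad V(c)\le V(\psi_*),\quad\text{where } c=e^{\nu(1-\chi)/2}.\tag{2.3}$$

If $\varphi=\xi_*$, take $\chi=\xi_*$ and $\theta=0$. Now let $\varphi=\Phi_\kappa(\xi_*)=\Phi_2(\xi_*)\psi_*^2$. We use the bounds $0<\Phi_2\le e/2$ and $|\Phi_2(\xi_*)-1|\le|\xi_*-1|$; the latter is [8, Lemma 5.1] with $x=2$. We also use the formula

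$$V(e^{z/2})=e^z-1-z=z^2\int_0^1(1-t)e^{tz}\,dt.\tag{2.4}$$

If $\xi_*\le1$, take $\chi=\theta=\Phi_2(\xi_*)$. Then $|\nu(1-\chi)|\le\nu(1-\xi_*)$, and (2.4) gives (2.3).

If $\xi_*>1$, take $\theta=1$ and $\chi=1-(1-\Phi_2(\xi_*))\psi_*^2$. With $Y=\nu(\xi_*-1)$, we have $0\le\nu(1-\chi)\le Ye^{-Y}$. Therefore

$$V(c)\le Y^2\int_0^1(1-t)e^{-2Y+tY}dt\le Y^2\int_0^1(1-t)e^{-tY}dt=V(\psi_*),$$

which proves the claim.

By (2.3), $\nu(\xi-\varphi)=2\log(c/\psi)+\nu\theta(1-\psi_*^2)$. For the first term,

$$2\log(c/\psi)\,(\psi w-1)\le2w(c-\psi)-2\log(c/\psi)=V(c)-V(\psi)+(w-\psi)^2-(w-c)^2 .$$

For the second, with $g=\sqrt{\psi w}$, we use the identity

$$(1-\psi_*^2)(g^2-1)=(g-\psi_*)^2-(g\psi_*-1)^2 .$$

Discarding the negative squares yields (2.2). ∎

Finally, let $\lambda>0$ and $0<\vartheta\le1$. For a positive, bounded and continuous function $\psi$ on $\mathbb R$, define

$$\hat\psi(t)=\lambda\int_0^\infty e^{-\lambda s}\psi(t+s)\,ds,\qquad f=\hat\psi-\psi,\qquad w=\psi+\vartheta f.\tag{2.5}$$

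Then $w>0$ and $\hat\psi'=\lambda f$. Hence

$$\psi(t)-\psi(t-r)=\lambda\int_{t-r}^tf(s)\,ds-f(t)+f(t-r).\tag{2.6}$$

**Lemma 2.4.** *Suppose that $\rho=\lambda\tau$ satisfies $\rho^2+2\rho\vartheta+6\vartheta\ge12$. Then, for $0\le r\le\tau$ and $T>0$,*

$$\int_{-T}^T\Big(\sqrt{\psi(t)w(t)}-\psi(t-r)\Big)^2dt\le(\rho+\vartheta)^2\int_{-T-\tau}^Tf(t)^2\,dt .$$

*Proof.* Put $\eta=\vartheta/2$. Since $\sqrt{\psi w}$ lies between $\psi$ and $w$, it differs from the midpoint $\psi+\eta f$ by at most $\eta|f|$.

By (2.6), $\psi(t)+\eta f(t)-\psi(t-r)$ is the convolution of $f$ with a measure supported in $[0,r]$. At the frequency $2u/r$, the Fourier transform of this measure is

$$e^{-\mathrm iu}\Big[\lambda r\,\frac{\sin u}u+\eta\cos u-\mathrm i(2-\eta)\sin u\Big].$$

Recall that $(\sin u/u)^2\le1-\frac13\sin^2u$. This follows from the Laurent series of $1/\sin^2u$ for $|u|<\pi$, and is obvious for $|u|\ge\pi$. By the Cauchy–Schwarz inequality, the squared modulus of the transform is at most

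$$(\rho+\eta)\Big(\rho\frac{\sin^2u}{u^2}+\eta\cos^2u\Big)+(2-\eta)^2\sin^2u\le(\rho+\eta)^2-\frac{\rho^2+2\rho\vartheta+6\vartheta-12}3\,\sin^2u .$$

The modulus is therefore at most $\rho+\eta$. Now apply Plancherel's theorem to the restriction of $f$ to $[-T-\tau,T]$, and use the triangle inequality. ∎

## 3. Global asymptotic stability of the positive equilibrium

We first prove the criterion in a form with a free parameter.

**Theorem 3.1.** *Assume*

**(A1)** *there is $N\ge\sqrt{1+3S+3S^2}$ such that $\ b\tau\big(1+\frac{e\nu}2N^2\big)<2(N-1)$.*

*Then the positive equilibrium $x^*$ of (1.1) is GAS.*

*Proof.* By Lemma 2.1, it suffices to show that every complete solution $\xi$ of (2.1) is identically $1$. Order the irreducible blocks of $A$ so that each receives migrants only from earlier ones. By induction, we may consider one block $I$ and suppose that $\xi_j\equiv1$ on all earlier blocks. On $I$, the function $y=\xi-1$ satisfies

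$$y_i'=(Qy)_i+\sum_kb_{ik}\big[\varphi_i(\xi_i(t-\tau_{ik}))-\xi_i\big].\tag{3.1}$$

Put $z=-\nu y$ and $\psi=e^{z/2}$, and define $\hat\psi,f,w$ by (2.5) with

$$\vartheta=\frac2{1+S},\qquad\lambda=\frac{\vartheta(N-1)}\tau .$$

Then $\rho+\vartheta=\vartheta N$, and the hypothesis of Lemma 2.4 is equivalent to $N^2\ge1+3S+3S^2$. We also have

$$\vartheta\cot(\pi/\ell)=2\sqrt{1-\vartheta},\qquad C_0:=b\vartheta^2\Big(1+\frac{e\nu}2N^2\Big)<2\vartheta\lambda.\tag{3.2}$$

The rest of the proof has three steps.

*(i) The increments of $\psi$ control $y$.* On the range of the solution, $y_i(\varphi_i(\xi_i)-\xi_i)\le-cy_i^2$ for some $c>0$, and $\varphi_i(\xi_i)$ is a Lipschitz function of $\psi_i$. Take the scalar product of (3.1) with $y$, and add and subtract $\varphi_i(\xi_i(t))$. Young's inequality gives constants $c_1,C_1>0$, depending on the solution, such that

$$\frac d{dt}\|y\|^2+c_1\big(\|y\|^2+E(y)\big)\le C_1\sum_{i,k}\mu_i\big(\psi_i(t)-\psi_i(t-\tau_{ik})\big)^2.\tag{3.3}$$

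*(ii) The main inequality.* Take the scalar product of

$$z_i'=(Qz)_i+\sum_kb_{ik}\,\nu\big[\xi_i-\varphi_i(\xi_i(t-\tau_{ik}))\big]$$

with $\psi w-1$. Since $\psi z'=2\psi'$ and $\psi'=\lambda f-f'$, on the left-hand side we have

$$z'(\psi w-1)=\big(V(\psi)-\vartheta f^2\big)'+2\vartheta\lambda f^2 .$$

For the migration term, put $P=\hat\psi-1$. Then $\psi-1=P-f$ and $w-1=P-(1-\vartheta)f$, so

$$-\langle Q(\psi-1),w-1\rangle=\big[E(P)+(1-\vartheta)E(f)+\vartheta J(P,f)\big]-(2-\vartheta)E(P,f).$$

The bracket is non-negative, by Lemma 2.2(i) and (3.2). As $P'=\lambda f$, Lemma 2.2(ii) gives

$$\langle Qz,\psi w-1\rangle\le\frac{2-\vartheta}\lambda\,\frac d{dt}E(P).$$

To the birth terms, we apply Lemma 2.3 with $\xi_*=\xi_i(t-\tau_{ik})$. Define

$$\Lambda(t)=\langle V(\psi),1\rangle-\vartheta\|f\|^2-\frac{2-\vartheta}\lambda E(P)+\sum_{i,k}\mu_ib_{ik}\int_{t-\tau_{ik}}^tV(\psi_i(s))\,ds .$$

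The three estimates combine into

$$\Lambda'+2\vartheta\lambda\|f\|^2\le\sum_{i,k}\mu_ib_{ik}\Big[\vartheta^2f_i^2+\frac{e\nu}2\big(\sqrt{\psi_iw_i}-\psi_i(t-\tau_{ik})\big)^2\Big].\tag{3.4}$$

Integrating over $[-T,T]$ and using Lemma 2.4, we obtain

$$(2\vartheta\lambda-C_0)\int_{-T}^T\|f\|^2dt\le\Lambda(-T)-\Lambda(T)+C_0\int_{-T-\tau}^{-T}\|f\|^2dt.\tag{3.5}$$

*(iii) Conclusion.* The right-hand side of (3.5) is bounded, so by (3.2) $\|f\|^2$ is integrable on $\mathbb R$. By (2.6) and (3.3), so is $\|y\|^2+E(y)$.

On the range of the solution, $V(\psi)\le Cy^2$ and $E(\psi-1)\le CE(y)$ for some constant $C$. By convexity,

$$E(P(t))\le\lambda\int_0^\infty e^{-\lambda s}E(\psi(t+s)-1)\,ds .$$

Hence $\Lambda$ is integrable on $\mathbb R$. The right-hand side of (3.5) is then an integrable function of $T$, and tends to zero along some sequence $T_j\to\infty$. It follows that $f\equiv0$. Thus $\psi$ is constant in time, and (3.3) gives $y\equiv0$. ∎

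We can now state the main result of the paper.

**Theorem 3.2.** *If (1.4) holds, then $x^*$ is GAS. In particular, if $A$ is reversible, $x^*$ is GAS whenever $b\tau\sqrt{\kappa(\kappa-2)}\le1/3$.*

*Proof.* Let $v=\max\{S,\sqrt{\kappa/\nu}\}>1$, so that $R=\nu v$ and $1/\nu\le(v^2-1)/2\le v(v-1)$. Take $N=8v/3$. Then $N^2\ge7S^2\ge1+3S+3S^2$ and $\frac e2N^2<10v^2$. Consequently,

$$b\tau\Big(1+\frac{e\nu}2N^2\Big)<\frac{v(v-1)+10v^2}{3v}=\frac{11v-1}3\le\frac{16v-6}3=2(N-1),$$

which is (A1). For $\ell=2$, we have $R=\sqrt{\kappa(\kappa-2)}$. ∎

If $\max_ix_i^*\le2$, we may let $\kappa\to2^+$. Then $R\to0$, and we recover the delay-independent criterion of [8, Theorem 5.2]. The equilibrium can also be eliminated from (1.4).

**Corollary 3.1.** *Assume (1.2) with $A$ symmetric. Let $\gamma^-$ and $\gamma^+$ be the least and the largest of the ratios $\beta_i/m_i$, and suppose that $\gamma^->1$ and $\gamma^+>e^2$. If*

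$$\tau\,\frac{\max_i\beta_i}{\gamma^-}\sqrt{\log\gamma^+\,(\log\gamma^+-2)}\le\frac13,$$

*then (1.1) has a GAS positive equilibrium, whatever the number of patches and the migration rates.*

*Proof.* The equilibrium exists by [8, Theorem 4.3], with $c=(1,\dots,1)$. The equations for its largest and smallest components give $\gamma^-\le e^{x_i^*}\le\gamma^+$ for all $i$. Take $\kappa=\log\gamma^+$ and $b=\max_i\beta_i/\gamma^-$. ∎

**Remark 3.1.** The Ricker form of the nonlinearity is not essential. Replace $h(x)$ on patch $i$ by $xF_i(x)$, where $F_i$ is positive and $C^1$, with $-1\le F_i'/F_i<0$ on $(0,\infty)$. Then $\varphi_i(\xi)=\xi F_i(x_i^*\xi)/F_i(x_i^*)$ still lies between $\xi$ and $\Phi_\kappa(\xi)$, and step (i) is unchanged. Theorems 3.1 and 3.2 therefore hold with $b\ge\max_i\beta_iF_i(x_i^*)$. This covers the Mackey–Glass nonlinearity, scaled as $F_i(x)=1/(1+(x/\alpha)^\alpha)$ with $\alpha\ge1$.

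## 4. Optimality, and local versus global stability

In this section, we use the one-way ring of identical patches

$$x_j'(t)=-\delta x_j(t)+a\big(x_{j+1}(t)-x_j(t)\big)+\delta e^Kh(x_j(t-r)),\qquad j\in\mathbb Z/n\mathbb Z,\tag{4.1}$$

with $a>0$ and $n\ge2$. It satisfies (1.2), has cycle length $n$, and its positive equilibrium is $x_j^*=K$. The characteristic equation at $x^*$ splits into

$$\lambda+\delta+\zeta_k+\delta(K-1)e^{-\lambda r}=0,\qquad\zeta_k=a\big(1-e^{2\pi\mathrm ik/n}\big),\quad k\in\mathbb Z/n\mathbb Z.\tag{4.2}$$

**Theorem 4.1.** *Let $b>0$, $\kappa>2$, $\ell\ge2$ and $b\tau R>\pi$. Then, with $n=\ell$, $\delta=b$ and $K=\kappa$, there are $a>0$ and $r<\tau$ for which the positive equilibrium of (4.1) is unstable.*

*Proof.* We first find $a$, $k$ and $\omega\ge\delta R$ such that $Z=\mathrm i\omega+\delta+\zeta_k$ has modulus $\delta(\kappa-1)$ and argument in $(0,\pi/2)$.

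If $R=\sqrt{\kappa\nu}$, take any $a$, $k=0$ and $\omega=\delta R$. Otherwise $R=\nu S$ and $\ell\ge3$. Put $c=\cos(\pi/\ell)$ and $k=1$, and choose $a$ so that $\operatorname{Re}\zeta_1=\delta\nu c$. Then $\operatorname{Im}\zeta_1=-\delta\nu c^2S$, and we take

$$\omega=\delta\nu c^2S+\delta\sqrt{(1+\nu)^2-(1+\nu c)^2}\ \ge\ \delta\nu c^2S+\delta\nu/S=\delta R .$$

In both cases, $\mathrm i\omega$ is a simple root of (4.2) for $r=r_0:=(\pi-\arg Z)/\omega$, and $r_0<\pi/(\delta R)<\tau$. At this root,

$$\operatorname{Re}\,(d\lambda/dr)^{-1}=\frac{\operatorname{Im}Z}{\omega|Z|^2}>0 .$$

Hence the equilibrium is unstable for $r$ slightly larger than $r_0$. ∎

Theorem 4.1 concerns the worst network with a given cycle length. For identical patches with reversible migration, the comparison can be made network by network.

**Theorem 4.2.** *Consider (1.1) with $A$ reversible, $m=1$, and $\tau_{i1}=\tau$, $\beta_i=\beta$, $d_i-\sum_ja_{ij}=\delta>0$ for all $i$. Suppose that $K=\log(\beta/\delta)>2$. Then $x^*=(K,\dots,K)$ is locally asymptotically stable for $\tau<\tau_H$, unstable for $\tau>\tau_H$, and GAS for $\tau\le\tau_H/5$.*

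*Proof.* The characteristic equation splits as in (4.2), with real numbers $\zeta\ge0$, one of which is $0$. The critical delay of each factor is non-decreasing in $\zeta$ and equals $\tau_H$ for $\zeta=0$. This gives the local assertions.

For the last assertion, take $\kappa=K$, $b=\delta$, $v=\sqrt{K/\nu}>1$ and $N=v+5/3>\sqrt7$. Then $\nu=2/(v^2-1)$. From $\arccos(-s)\le\frac\pi2(1+s)$ on $[0,1]$, we get

$$\delta\tau_H\le\frac\pi2\,\frac{v(v^2-1)}{v^2+1}.$$

Thus (A1) holds for $\tau\le\tau_H/5$, provided that

$$v\big(v^2-1+e(v+\tfrac53)^2\big)<\tfrac{20}\pi(v+\tfrac23)(v^2+1).$$

The left-hand side is less than $3.8v^3+9.1v^2+6.6v$, and the right-hand side exceeds $6.3v^3+4.2v^2+6.3v+4.2$. For $v\ge1$, the difference is at least $2.5v^3-5.2v^2+4.2$, whose minimum is greater than $0.8$. ∎

We now show that directed migration can sustain oscillations around a locally stable equilibrium, even though the same patches are GAS in isolation.

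**Theorem 4.3.** *For every sufficiently large $n$, there are $a,\delta>0$ and $K>2$ such that (4.1), with $r=1$, has both an exponentially stable positive equilibrium and a non-constant positive periodic solution. Moreover, $\delta K<1/3$, so the same patches are GAS under any symmetric migration.*

*Proof.* Put $\alpha=\delta K$, $\varepsilon=1/K$ and $z_j=K-x_j$. Then (4.1) becomes

$$z_j'=a(z_{j+1}-z_j)-\alpha\varepsilon z_j-\alpha\big[(1-\varepsilon z_j(t-1))e^{z_j(t-1)}-1\big],$$

which is smooth in $(\alpha,\varepsilon)$, including at $\varepsilon=0$. We show that, for $\varepsilon=0$, zero loses its stability at some $\alpha_0<1/3$ through a non-degenerate subcritical Hopf bifurcation. Such a bifurcation persists for small $\varepsilon>0$ (see [4] for the Hopf theorem). Taking $\alpha$ slightly below the bifurcation value then proves the result.

*(i) The spectrum.* Let $\omega\in(\pi/2,\pi)$ satisfy $\cos\omega=-1/4$, and put $\theta=2\pi/n$. Define $\alpha_0,a>0$ by

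$$a(1-\cos\theta)=\alpha_0/4,\qquad a\sin\theta+\alpha_0\sin\omega=\omega .$$

As $n\to\infty$, we have $\alpha_0\to0$ and $a\sin\theta\to\omega$. For each fixed $k$, $\operatorname{Re}\zeta_k/\alpha_0\to k^2/4$.

The characteristic factors are $H_k(\lambda)=\lambda+\zeta_k+\alpha_0e^{-\lambda}$, and $H_1(\mathrm i\omega)=0$. In the half-plane $\operatorname{Re}\lambda\ge0$, we have $|H_k'-1|\le\alpha_0<1$. So $H_k$ has at most one zero there, which is simple and satisfies $|\lambda+\zeta_k|\le\alpha_0$. For large $n$, such a zero is impossible unless $k=\pm1$:

- For $k=0$, it would be real, but $H_0>0$ on $[0,\infty)$.
- For $3\le k\le n-3$, we have $\operatorname{Re}\zeta_k\ge\operatorname{Re}\zeta_3>\alpha_0$.
- For $k=\pm2$, it would satisfy $\lambda=\pm2\mathrm i\omega+o(1)$. Then $\operatorname{Re}\lambda=\alpha_0(-1-\cos2\omega+o(1))<0$, since $\cos2\omega=-7/8$.

Thus $\pm\mathrm i\omega$ are the only roots with $\operatorname{Re}\lambda\ge0$, and they are simple. The root $\mathrm i\omega$ depends analytically on $\alpha$, with derivative $1/(\alpha_0-e^{\mathrm i\omega})$, whose real part is positive.

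*(ii) The direction of bifurcation.* By the cyclic symmetry and uniqueness in the Hopf theorem, the bifurcating solutions are rotating waves $z_j(t)=Z(\tilde\omega t+j\theta)$, with $Z$ of period $2\pi$. Let $Z_k$ and $U_k$ be the Fourier coefficients of $Z$ and $e^Z-1$, normalized by $Z_1=s>0$. They satisfy

$$(\mathrm ik\tilde\omega+\zeta_k)Z_k+\alpha e^{-\mathrm ik\tilde\omega}U_k=0.$$

Up to higher order terms, $U_0=Z_0+s^2$, $U_2=Z_2+s^2/2$ and $U_1=s(1+Z_0+Z_2+s^2/2)$. The equations for $k=0$ and $k=2$ give

$$Z_0=-s^2+o(s^2),\qquad Z_2=-\tfrac12\Gamma s^2+o(s^2),\qquad\Gamma=\frac{\alpha_0e^{-2\mathrm i\omega}}{H_2(2\mathrm i\omega)}.$$

The equation for $k=1$ then says that $\mathrm i\tilde\omega$ is a zero of $H_1$, with $\alpha_0$ replaced by $\alpha\big(1-\frac12(1+\Gamma)s^2+o(s^2)\big)$. Taking the real part of the displacement of this zero, we find

$$(\alpha-\alpha_0)\operatorname{Re}\frac1{\alpha_0-e^{\mathrm i\omega}}=\frac{\alpha_0s^2}2\operatorname{Re}\frac{1+\Gamma}{\alpha_0-e^{\mathrm i\omega}}+o(s^2).$$

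As $n\to\infty$,

$$\frac{H_2(2\mathrm i\omega)}{\alpha_0}\to G:=1+2\mathrm i\sin\omega+e^{-2\mathrm i\omega}=\tfrac18+\tfrac52\,\mathrm i\sin\omega .$$

Here $\sin^2\omega=15/16$, $|G|^2=47/8$ and $e^{-3\mathrm i\omega}=\frac{11}{16}+\frac34\,\mathrm i\sin\omega$. Therefore

$$\operatorname{Re}\frac{1+\Gamma}{\alpha_0-e^{\mathrm i\omega}}\ \to\ -\operatorname{Re}\Big(e^{-\mathrm i\omega}+\frac{e^{-3\mathrm i\omega}}G\Big)=\frac14-\frac{59}{188}=-\frac3{47}<0 .$$

So the bifurcation is non-degenerate and subcritical for large $n$. The last assertion follows from Theorem 3.2. ∎

## 5. The diffusive equation

Since the preceding estimates are uniform in the migration rates, they carry over to continuous habitats. Consider

$$u_t=D\Delta u-\delta(x)u+\beta(x)\,h(u(t-\tau,x)),\qquad x\in\Omega,\tag{5.1}$$

where $D>0$, $\Omega\subset\mathbb R^d$ is a smooth bounded domain, and $\delta,\beta$ are positive and Hölder continuous on $\overline\Omega$. We impose homogeneous Neumann or Dirichlet conditions. Initial data are continuous and non-negative, with $u(0,\cdot)\not\equiv0$, and vanish on $\partial\Omega$ in the Dirichlet case. Stability refers to the supremum norm.

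**Theorem 5.1.** *Let $u^*$ be a positive steady state of (5.1), and let $\kappa>2$, $\kappa\ge\max u^*$ and $b\ge\max\beta e^{-u^*}$. If (A1) holds with $\ell=2$, in particular if $b\tau\sqrt{\kappa(\kappa-2)}\le1/3$, then $u^*$ is GAS.*

*For Neumann conditions and constant coefficients with $\beta/\delta>e^2$, the equilibrium $\log(\beta/\delta)$ is thus GAS for $\tau\le\tau_H/5$, for every $D$, $d$ and $\Omega$.*

*Proof.* The function $\xi=u/u^*$ satisfies

$$\xi_t=Q\xi+\beta e^{-u^*}\big[\Phi_{u^*}(\xi(t-\tau))-\xi\big],\qquad Q\xi=D(u^*)^{-2}\operatorname{div}\big((u^*)^2\nabla\xi\big).$$

As in Lemma 2.1, the sets $lu^*\le u\le Lu^*$ are positively invariant. Every solution enters one of them, by the strong maximum principle and Hopf's lemma. By $C^1$ smoothing, all solutions starting close to $u^*$ belong to a fixed such set at time $2\tau$. Parabolic estimates replace the Ascoli–Arzelà theorem. It therefore suffices to consider a solution defined for all $t\in\mathbb R$, with $l\le\xi\le L$.

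Such a solution is classical, and $u^*\nabla\xi$, $u^*\xi_t$ and $u^*Q\xi$ are bounded. The flux $(u^*)^2\partial_n\xi$ vanishes on $\partial\Omega$ under either boundary condition. Hence we may integrate by parts, with

$$\langle y,v\rangle=\int_\Omega(u^*)^2yv\,dx,\qquad E(y,v)=D\int_\Omega(u^*)^2\nabla y\cdot\nabla v\,dx,\qquad J=0 .$$

Lemma 2.2(ii) remains valid, because

$$\nabla z\cdot\nabla(\psi w)=2\nabla\psi\cdot\nabla w+\tfrac12\psi w|\nabla z|^2 .$$

Lemmas 2.3 and 2.4 apply at each point $x$, so (3.5) holds.

For (3.3), we now have $y(\Phi_{u^*}(\xi)-\xi)\le-cu^*y^2$. We therefore need $E(y)+\langle u^*y,y\rangle\ge c'\|y\|^2$ for some $c'>0$. This is obvious in the Neumann case. In the Dirichlet case, $E(y)$ is the quadratic form of $-D\Delta+\delta-\beta e^{-u^*}$, evaluated at $u^*y\in H_0^1(\Omega)$. This operator has principal eigenvalue $0$, and adding the positive potential $u^*$ makes the principal eigenvalue positive.

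Step (iii) of the proof of Theorem 3.1 now gives $\xi\equiv1$. The explicit conditions imply (A1), as shown in Theorems 3.2 and 4.2. ∎

The argument also gives a Liouville theorem on the whole space.

**Theorem 5.2.** *Let $\Omega=\mathbb R^d$, let $\beta,\delta$ be constant with $K=\log(\beta/\delta)>2$, and let $\tau\le\tau_H/5$. Then $u\equiv K$ is the only solution of (5.1) on $\mathbb R\times\mathbb R^d$ with $0<\inf u\le\sup u<\infty$.*

*Proof.* The derivatives $u_t$, $\nabla u$ and $\Delta u$ are bounded, by parabolic regularity. In the definitions of $\langle\cdot,\cdot\rangle$ and $E$, replace the weight $(u^*)^2$ by $\exp(-\varepsilon\sqrt{1+|x|^2})$. Then

$$|\langle D\Delta y,v\rangle+E(y,v)|\le\varepsilon\sqrt{D\,E(y)}\;\|v\| .$$

Hence (3.3) holds for all small $\varepsilon$, with constants independent of $\varepsilon$. Since $|\psi w-1|\le C(|y|+|f|)$, the right-hand side of (3.4) acquires an extra term of at most $C'\varepsilon\big(E(y)+\|y\|^2+\|f\|^2\big)$.

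Add $C'\varepsilon/c_1$ times (3.3) to (3.4), and use (2.6). This gives (3.5), with $\Lambda$ replaced by $\Lambda+(C'\varepsilon/c_1)\|y\|^2$ and $C_0$ replaced by $C_0+O(\varepsilon)$. For small $\varepsilon$, the strict inequality in (3.2) is preserved, and step (iii) applies. ∎

**Remark 5.1.** Under the hypotheses of Theorem 5.2, suppose that a bounded solution of the Cauchy problem stays bounded away from zero on $|x|\le ct$ for large $t$. Taking limits of translates shows that it converges to $K$ uniformly on $|x|\le c't$, for every $c'<c$.
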